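\documentclass[reqno,12pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title[Multidimensional Hardy--Littlewood rearrangement theorem]{Multidimensional Hardy--Littlewood rearrangement theorem\\ for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the norm of the weighted Fourier transform from $L_p(\R^d)$ to $L_q(\R^d)$, $d\ge2$, is controlled by the norm obtained after rearranging both weights in one variable at a time. This is so for all weights if and only if $p<2$, or $q>2$, or $p=q=d=2$. For $p<q$ we prove more: the Heinig--Jurkat--Sampson--Muckenhoupt condition need only be tested on pairs of sets whose one-dimensional sections have reciprocal measures. No monotonicity, regularity or product structure of the weights is assumed.
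\end{abstract}
\maketitle

\section{Introduction}

Outside $L_2$, the moduli of the Fourier coefficients do not determine the norm of a function. The classical substitute for Parseval's identity is the following result \cite{HL,P}, in which $\{a_n^*\}$ is the nonincreasing rearrangement of $\{|a_n|\}$.

\begin{oldthm}[Hardy, Littlewood; Paley, 1931]\label{A}
For $2\le q<\infty$,
\[
\Big\|\sum_{n\ge1}a_ne^{2\pi inx}\Big\|_q^q\lesssim\Big\|\sum_{n\ge1}a_n^*e^{2\pi inx}\Big\|_q^q\asymp\sum_{n\ge1}(a_n^*)^qn^{q-2}.
\]
\end{oldthm}

Here and below $1<p,q<\infty$, $p'=p/(p-1)$, and the constants implied by $\lesssim$ and $\asymp$ depend only on $p$, $q$ and the dimension $d$.

Theorem \ref{A} makes two assertions. One is a two-sided estimate for monotone coefficients. In several variables it was obtained by Dyachenko \cite{D1,D2} and M\'oricz \cite{M} for two different notions of monotonicity, and by Oganesyan \cite{O} for double series with general monotone coefficients of variable sign and power weights; see \cite{To} for Fourier integrals. The other assertion is that the monotone arrangement is extremal, and it is this that turns theorems on monotone series into theorems on all series. Our subject is the second assertion, in several variables and with arbitrary weights.

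A \emph{weight} is a nonnegative Borel function. Let $\widehat g(\xi)=\int_{\R^d}g(x)e^{-2\pi ix\cdot\xi}dx$, and let $\cN(u,w)=\cN_{p,q}(u,w)$ be the best constant in
\begin{equation}\label{pitt}
\|u\,\widehat{wf}\|_q\le \cN(u,w)\|f\|_p .
\end{equation}
This is the usual two-weight inequality $\|u\widehat g\|_q\le C\|vg\|_p$ with $v=1/w$. If the weights are not bounded with bounded support, we understand $\cN(u,w)$ as the limit over the truncations $\min(u,n)\one_{[-n,n]^d}$ and $\min(w,n)\one_{[-n,n]^d}$. Weights on $\R^d$ can be rearranged in two natural ways.

\subsection*{Radial rearrangement.} The basic sufficient condition for \eqref{pitt} was found in \cite{H,JS,Mu1,Mu2}.

\begin{oldthm}[Heinig; Jurkat, Sampson; Muckenhoupt, 1983--84]\label{B}
If $p\le q$, then
\begin{equation}\label{hjsm}
\cN(u,w)\lesssim\sup_{|E||F|\le1}\|u\|_{L_q(E)}\|w\|_{L_{p'}(F)} .
\end{equation}
For radial nonincreasing weights the two sides are equivalent.
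\end{oldthm}

The range $q<p$ was studied in \cite{BH,RS} and settled, for radial monotone weights, in \cite{ST}. Let $u^\circ$ denote the radial nonincreasing rearrangement of $u$. The main result of \cite{ST} contains the following weighted form of the extremality in Theorem \ref{A}.

\begin{oldthm}[Saucedo, Tikhonov, 2025]\label{C}
For all $p,q$ and all weights, $\cN(u,w)\lesssim\cN(u^\circ,w^\circ)$.
\end{oldthm}

These theorems see only the measures of level sets, and for $d\ge2$ this loses a great deal. They say nothing even about $w(x)=|x_1x_2|^{-\alpha}$, $\alpha>0$, the weight of the two-dimensional Hardy--Littlewood theorem, because $w^\circ\equiv\infty$. The known necessary conditions for $p\le q$ involve far fewer pairs of sets than \eqref{hjsm}: cubes of reciprocal size \cite{Be} or, more generally, a convex body and its polar \cite{DGT}. The paper \cite{DGT} also derives sufficient conditions of a different kind from restriction theorems for the sphere.

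\subsection*{Rearrangement in each variable.} Given a function $g$ on $\R^d$, replace $|g|$ by its nonincreasing rearrangement in $x_1$, keeping the other variables fixed. Then do the same in $x_2$, and so on up to $x_d$. Call the result $g^*$. If the variables are taken in the opposite order, call it $g^\#$. Both are functions on $\R_+^d=(0,\infty)^d$, nonincreasing in each variable, and we extend them to $\R^d$ evenly in each variable. Up to dilation by $2$, they are the successive Steiner symmetrals of $|g|$.

Such rearrangements are studied in \cite{Bl,BPS}. Nursultanov \cite{N} and Nursultanov and Suragan \cite{NS} used them to obtain Hardy--Littlewood type inequalities in anisotropic Lorentz spaces, where the weights are products of powers. Here we apply them to the weights themselves. Put
\[
Hg(s)=\int_0^{1/s_1}\!\!\cdots\int_0^{1/s_d}g(t)\,dt,\qquad s\in\R^d_+,
\]
and let $\cH(u,w)$ be the norm of $f\mapsto uH(wf)$ from $L_p(\R_+^d)$ to $L_q(\R_+^d)$. Our main result is the following.

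\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
p<2,\qquad\text{or}\qquad q>2,\qquad\text{or}\qquad p=q=d=2 .
\end{equation}
Then for all weights $u,w$ on $\R^d$,
\[
\cN(u,w)\lesssim\cN(u^\#,w^*)\asymp\cH(u^\#,w^*).
\]
\end{theorem}

The right-hand side is the norm of the rectangular Hardy operator. For $d=2$ and $p\le q$ it is described explicitly by Sawyer's theorem \cite{S}, and all these exponents satisfy \eqref{range}. Since rearranging preserves distribution functions, the bound in Theorem \ref{main} is never worse, up to a constant, than the one in Theorem \ref{B}.

For $p<q$ there is a stronger estimate, which is explicit in every dimension. Let $t\in\R_+^d$ and $1/t=(1/t_1,\dots,1/t_d)$. We call $F\subset\R^d$ a \emph{$t$-box} if
\[
F=\{x:\ x_i\in F_i(x_{i+1},\dots,x_d),\ 1\le i\le d\},\qquad |F_i(x_{i+1},\dots,x_d)|\le t_i,
\]
where each of the $d$ conditions defines a Borel set. Thus a $t$-box in the plane has horizontal sections of measure at most $t_1$, located over a set of heights of measure at most $t_2$. A \emph{reversed $t$-box} is defined in the same way with the opposite order of the variables. Set
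\[
\cA(u,w)=\sup\big\{\|u\|_{L_q(E)}\|w\|_{L_{p'}(F)}:\ t\in\R_+^d,\ F\text{ a $t$-box},\ E\text{ a reversed $(1/t)$-box}\big\}.
\]
All these pairs satisfy $|E||F|\le1$.

A \emph{triangular rearrangement} of $w$ is a weight $w\circ\Psi^{-1}$, where the $i$th component of the Borel map $\Psi$ depends only on $x_i,\dots,x_d$ and, as a function of $x_i$, is a measure preserving bijection of $\R$ modulo null sets. For $u$ we again use the opposite order.

\begin{theorem}\label{boxes}
Let $p<q$. Then for all weights $u,w$ on $\R^d$,
\[
\cN(u,w)\lesssim\cA(u,w)\asymp\sup\cN(\tilde u,\tilde w),
\]
where the supremum is over all triangular rearrangements $\tilde u$ of $u$ and $\tilde w$ of $w$.
\end{theorem}

So $\cA(u,w)<\infty$ is the weakest sufficient condition for \eqref{pitt} that is invariant under triangular rearrangements. Condition \eqref{hjsm} has the same property with respect to all rearrangements \cite{Mu1}.

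The upper bounds by $\cH$ and $\cA$ are proved for a class of operators that includes multiple series with respect to any product of uniformly bounded orthonormal systems. In particular, we obtain the following extension of Theorem \ref{A}. Let $\T^d=[-\frac12,\frac12]^d$. For a finitely supported sequence $a$ on $\mathbb N^d$ write $f_a(x)=\sum a_ne^{2\pi in\cdot x}$, and let $a^*$ be obtained by sorting $|a|$ in $n_1,\dots,n_d$ successively.

\begin{corollary}\label{series}
Let $q>2$. For every weight $u$ supported in $\T^d$ and every finitely supported complex sequence $a$,
\[
\|uf_a\|_{L_q(\T^d)}\lesssim\|u^\#f_{a^*}\|_{L_q(\T^d)}\asymp\Big\|u^\#(x)\sum_{n_1\le1/|x_1|}\cdots\sum_{n_d\le1/|x_d|}a_n^*\Big\|_{L_q(\T^d)} .
\]
\end{corollary}

In contrast with Theorem \ref{C}, the restriction \eqref{range} cannot be removed. Theorem \ref{sharp} in the last section shows that for $d\ge2$ the inequality $\cN(u,w)\lesssim\cN(u^\#,w^*)$ fails in every other case. In particular, in $L_2$ it is true in the plane and false in three dimensions.

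\section{Proof of the rearrangement theorem}\label{s2}

In this section and the next, $T=T_1\otimes\dots\otimes T_d$, where each $T_i$ is an integral operator on $\R$ whose kernel is bounded by $1$ in modulus and whose norm on $L_2(\R)$ is at most $1$. The Fourier transform is one example. The kernel $e^{2\pi i\lceil x\rceil\xi}\one_{\{|\xi|\le1/2\}}$ gives trigonometric series, its transpose gives Fourier coefficients, and bounded orthonormal systems are included in the same way after division by a constant. We write
\[
B(g,\psi)=\int_{\R^d}Tg\cdot\psi,\qquad \cN_T(u,w)=\sup\{|B(wf,u\phi)|:\ \|f\|_p=\|\phi\|_{q'}=1\}.
\]
In proving upper bounds we may and do assume that $u$ and $w$ are bounded and have bounded support. Then $\cN_T(u,w)<\infty$.

Transposing $T$ and reversing the order of the variables replaces $(p,q,u,w)$ by $(q',p',w,u)$. This does not change $\cN_T(u,w)$, $\cH(u^\#,w^*)$ or $\cA(u,w)$. We refer to it as \emph{duality}.

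The restriction of $g^*$ to $\R_+^d$ is equimeasurable with $|g|$. Iterating the corresponding one-dimensional inequality gives $(gh)^*(t)\le g^*(t/2)h^*(t/2)$, and hence
\begin{equation}\label{prod}
H\big((gh)^*\big)\le2^dH(g^*h^*).
\end{equation}
The same facts hold for $\#$.

For $\br=(r_1,\dots,r_d)$ let $\|g\|_{\br}$ be the mixed norm in which $L_{r_1}(dx_1)$ is taken first and $L_{r_d}(dx_d)$ last. Let $\|\psi\|_{\br}^\#$ be the one in which $L_{r_d}(d\xi_d)$ is taken first and $L_{r_1}(d\xi_1)$ last. The following is a variant of the mixed-norm Hausdorff--Young inequality \cite{BP}. Because the orders are opposite, no ordering of the exponents is required.

\begin{lemma}\label{mixed}
If $\br\in[1,2]^d$ and $g,\psi\in L_1$, then $|B(g,\psi)|\le\|g\|_{\br}\|\psi\|_{\br}^\#$. In particular, if $g$ vanishes outside a $t$-box and $\psi$ outside a reversed $s$-box, then
\begin{equation}\label{block}
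|B(g,\psi)|\le\|g\|_2\|\psi\|_2\prod_{i=1}^d\min(1,s_it_i)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By the Riesz--Thorin theorem, $T_1$ maps $L_{r_1}$ to $L_{r_1'}$ with norm at most $1$. This settles $d=1$. For $d>1$ put $h=T_1g$ and $\bar\br=(r_2,\dots,r_d)$. The induction hypothesis for fixed $\xi_1$ and H\"older's inequality give
\[
|B(g,\psi)|\le\int\|h(\xi_1,\cdot)\|_{\bar\br}\,\|\psi(\xi_1,\cdot)\|^\#_{\bar\br}\,d\xi_1\le\big\|\|h(\xi_1,\cdot)\|_{\bar\br}\big\|_{L_{r_1'}(d\xi_1)}\|\psi\|_{\br}^\#.
\]
Since $r_1'\ge2\ge r_i$, Minkowski's inequality lets us move the norm in $\xi_1$ to the innermost position. The first factor is therefore at most $\|g\|_{\br}$.

For \eqref{block}, take $r_i=1$ if $s_it_i\le1$ and $r_i=2$ otherwise, and apply the Cauchy--Schwarz inequality in the variables with $r_i=1$.
\end{proof}

The proof of the next lemma follows Calder\'on's method \cite{C}, with boxes in place of sets of a given measure.

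\begin{lemma}\label{cald}
Let $q>2$ and let $g\in L_1$ have bounded support. Then
\[
\|uTg\|_q\lesssim\|u^\#Hg^*\|_{L_q(\R_+^d)} .
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z^d$ write $2^k=(2^{k_1},\dots,2^{k_d})$. Products of vectors are taken coordinatewise. We claim that there are $(2\cdot2^k)$-boxes $F_k$ such that
\begin{equation}\label{dec}
|g|\le\sum_{k\in\mathbb Z^d}g^*(2^k)\one_{F_k}\quad\text{a.e.}
\end{equation}
For $d=1$ let $m(x)=|\{|g|\ge|g(x)|\}|$, which is positive and finite a.e.\ on $\{g\ne0\}$. The set $F_k=\{2^k<m\le2^{k+1}\}$ has measure at most $2^{k+1}$, and $|g|\le g^*(2^k)$ on it. For $d>1$ apply this in $x_1$. The $k_1$th coefficient is then a function of $x_2,\dots,x_d$ whose iterated rearrangement is $g^*(2^{k_1},\cdot)$, and \eqref{dec} follows by induction.

Thus $g=\sum g_k$ with $\sum|g_k|=|g|$ and $|g_k|\le g^*(2^k)\one_{F_k}$. Let $\|\phi\|_{q'}=1$, and decompose $\psi=u\phi$ in the same way, using reversed boxes. By \eqref{block} and the monotonicity of $g^*$ and $\psi^\#$,
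\begin{align*}
|B(g,\psi)|&\lesssim\sum_{k,l\in\mathbb Z^d}g^*(2^k)\psi^\#(2^l)\prod_i\min\big(2^{k_i+l_i},2^{(k_i+l_i)/2}\big)\\
&\lesssim\int_{\R_+^d}\int_{\R_+^d}g^*(t)\,(u^\#\phi^\#)(s/2)\prod_i\min\big(1,(s_it_i)^{-1/2}\big)\,dt\,ds .
\end{align*}
Use $\min(1,y^{-1/2})\le\sqrt2\sum_{j\ge1}2^{-j/2}\one_{\{y<2^j\}}$ in each factor, and replace $s$ by $2^js$ in the term with index $j\in\mathbb N^d$. With $|j|=j_1+\dots+j_d$, and since $u^\#(2^js/2)\le u^\#(s)$, we get
\[
|B(g,\psi)|\lesssim\sum_{j\in\mathbb N^d}2^{|j|/2}\int_{\R_+^d}u^\#(s)Hg^*(s)\,\phi^\#(2^js/2)\,ds\lesssim\|u^\#Hg^*\|_q\sum_{j\in\mathbb N^d}2^{|j|(1/2-1/q')}.
\]
The series converges because $q>2$.
\end{proof}

For $q=2$ this series diverges. In the plane we can argue differently, by pairing the two partial transforms in the variables $(\xi_1,x_2)$. The one-dimensional ingredient, estimate \eqref{jt} below, is in the spirit of \cite{JT}.

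\begin{lemma}\label{plane}
If $p=q=d=2$, then $\cN_T(u,w)\lesssim\cH(u^\#,w^*)$.
\end{lemma}

\begin{proof}
Write $\cH=\cH(u^\#,w^*)$ and let $\|f\|_2=\|\phi\|_2=1$. For $a,b\in\mathbb Z$ put
\begin{align*}
f_a&=f\one_{\{2^a<w\le2^{a+1}\}},& g_a&=T_1(wf_a),&\alpha_a(x_2)&=|\{x_1:w(x_1,x_2)>2^a\}|,\\
\phi_b&=\phi\one_{\{2^b<u\le2^{b+1}\}},& h_b&=T_2^{\,t}(u\phi_b),&\beta_b(\xi_1)&=|\{\xi_2:u(\xi_1,\xi_2)>2^b\}|,
\end{align*}
where $T_2^{\,t}$ is the transpose of $T_2$. Then
\[
B(wf,u\phi)=\sum_{a,b}\iint g_a(\xi_1,x_2)h_b(\xi_1,x_2)\,d\xi_1dx_2 .
\]
Each term is at most $2^{a+b+2}\|f_a\|_2\|\phi_b\|_2$ in modulus. Summing first with $a+b$ fixed, we see that the terms with $2^{a+b}\le\cH$ contribute at most $8\cH$.

By Ryff's theorem \cite[Ch.~2, Th.~7.5]{BS}, there is a measure preserving map $\tau_a$ from $\{\alpha_a>0\}$ to $(0,|\{\alpha_a>0\}|)$ with $\alpha_a=\alpha_a^*\circ\tau_a$ a.e. Let $\sigma_b$ be the corresponding map for $\beta_b$. Note that $g_a$ vanishes where $\alpha_a=0$, and $h_b$ vanishes where $\beta_b=0$. By the definition of the rearrangements,
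\begin{equation}\label{level}
w^*(t)>2^a\iff t_1<\alpha_a^*(t_2),\qquad u^\#(s)>2^b\iff s_2<\beta_b^*(s_1).
\end{equation}

Let $2^{a+b}>\cH$. We claim that at almost every point where $\alpha_a(x_2)\beta_b(\xi_1)>0$,
\begin{equation}\label{alt}
\beta_b(\xi_1)\tau_a(x_2)\le1\qquad\text{or}\qquad\alpha_a(x_2)\sigma_b(\xi_1)\le1 .
\end{equation}
Suppose both inequalities fail, and put $\tau=\tau_a(x_2)$, $\sigma=\sigma_b(\xi_1)$. By \eqref{level}, $w^*>2^a$ on $(0,1/\sigma)\times(0,\tau)$ and $u^\#>2^b$ on $(0,\sigma)\times(0,1/\tau)$. Testing the Hardy inequality on the indicator of the first rectangle gives $\cH\ge2^{a+b}$, a contradiction.

Duality interchanges the two alternatives in \eqref{alt}. So it remains to estimate
\[
\Sigma=\sum_a\iint|g_a(\xi_1,x_2)|\sum_{b:\ \beta_b(\xi_1)\le1/\tau_a(x_2)}|h_b(\xi_1,x_2)|\,d\xi_1dx_2 .
\]
Let $\psi=u\phi$ and $\Phi=H\psi^\#$, and define
\[
G_\tau(\xi_1)=\int_0^{1/\tau}\big(\psi(\xi_1,\cdot)\big)^*(s_2)\,ds_2 .
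\]
The sum over $b$ is bounded by the integral of $|\psi(\xi_1,\cdot)|$ over a union of nested sets, each of measure at most $1/\tau_a(x_2)$. Hence it is at most $G_{\tau_a(x_2)}(\xi_1)$. By Fubini's theorem, $\int_0^yG_\tau^*\le\Phi(1/y,\tau)$, and in particular $G_\tau^*(y)\le\Phi(1/y,\tau)/y$.

Fix $a$ and $x_2$, and write $\alpha=\alpha_a(x_2)$, $\tau=\tau_a(x_2)$, $\nu=2^{a+1}\|f_a(\cdot,x_2)\|_2$. Then $\|g_a(\cdot,x_2)\|_\infty\le\nu\sqrt\alpha$ and $\|g_a(\cdot,x_2)\|_2\le\nu$. Use the first bound on a set of measure $1/\alpha$ where $G_\tau$ is largest, and the second on its complement. Since $\Phi$ is nonincreasing,
\begin{equation}\label{jt}
\int|g_a|G_\tau\,d\xi_1\le\nu\sqrt\alpha\,\Phi(\alpha,\tau)+\nu\Big(\int_{1/\alpha}^\infty\Phi(1/y,\tau)^2\frac{dy}{y^2}\Big)^{1/2}\le2\nu\Big(\int_0^\alpha\Phi(t_1,\tau)^2dt_1\Big)^{1/2}.
\end{equation}
Integrate in $x_2$, sum in $a$ and apply the Cauchy--Schwarz inequality. As $\tau_a$ preserves measure, \eqref{level} yields
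\[
\Sigma\le4\Big(\sum_a4^a\int_{\{t\in\R_+^2:\ w^*(t)>2^a\}}\Phi^2\Big)^{1/2}\lesssim\|w^*\Phi\|_{L_2(\R_+^2)}\lesssim\|w^*H(u^\#\phi^\#)\|_{L_2(\R_+^2)}\le\cH .
\]
The last two steps use \eqref{prod} and the symmetry of the kernel of $H$.
\end{proof}

Lower bounds come from the positivity of the Fej\'er kernel.

\begin{lemma}\label{fejer}
Let $u$ be a nonincreasing function of each $|\xi_i|$, and let $\mu$ be a finite positive measure on $\R^d$. Then
\[
\big\|u(s)\,\mu\{x:|x_i|\le1/s_i,\ 1\le i\le d\}\big\|_{L_q(\R_+^d)}\lesssim\|u\widehat\mu\|_q .
\]
\end{lemma}

\begin{proof}
The Fourier transform of $k_s(\xi)=\prod_i\frac2{s_i}(1-2|\xi_i|/s_i)_+$ is nonnegative, and it is at least $(2/\pi)^{2d}$ when $|x_i|\le1/s_i$ for all $i$. Therefore
\[
u(s)\,\mu\{x:|x_i|\le1/s_i\}\lesssim u(s)\int k_s|\widehat\mu|\lesssim\frac1{s_1\cdots s_d}\int_{\{|\xi_i|<s_i\}}u|\widehat\mu| .
\]
Now apply Hardy's inequality in each variable.
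\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have
\begin{equation}\label{upper}
\cN_T(u,w)\lesssim\cH(u^\#,w^*)
\end{equation}
in all the cases \eqref{range}. For $q>2$ this follows from Lemma \ref{cald} with $g=wf$ and \eqref{prod}. The case $p<2$ follows by duality, and the last case is Lemma \ref{plane}.

The restrictions of $u^\#$ and $w^*$ to any orthant have the rearrangements $u^\#$ and $w^*$. Applying \eqref{upper} to each pair of orthants gives $\cN(u^\#,w^*)\lesssim\cH(u^\#,w^*)$. Finally, apply Lemma \ref{fejer} to the truncations of these two weights, with $d\mu=w^*f\,dx$ and $f\ge0$ supported in $\R_+^d$. It gives, for all $p$ and $q$,
\begin{equation}\label{lower}
\cH(u^\#,w^*)\lesssim\cN(u^\#,w^*).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{series}]
Denote the last norm in the statement by $J$. Let $T$ correspond to trigonometric series, and let $g(x)=a_{\lceil x_1\rceil,\dots,\lceil x_d\rceil}$ on $\R_+^d$ and $g=0$ elsewhere. Then $Tg=f_a$ on $\T^d$, and $g^*$ is the step function built in the same way from $a^*$. For $s\in(0,1)^d$,
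\[
Hg^*(s)\le\sum_{n_1\le2/s_1}\cdots\sum_{n_d\le2/s_d}a_n^* .
\]
For both $v=u$ and $v=u^\#\one_{\T^d}$ we have $v^\#(s)\le u^\#(s/2)\one_{(0,1)^d}(s)$ on $\R_+^d$. So Lemma \ref{cald}, applied to $a$ and to $a^*$, bounds the first two norms by a multiple of $J$. Lemma \ref{fejer} with the weight $u^\#\one_{\T^d}$ and $\mu=\sum a_n^*\delta_{-n}$ gives $J\lesssim\|u^\#f_{a^*}\|_{L_q(\T^d)}$.
\end{proof}

\section{Proof of the box condition}

We split $f$ and $\phi$ according to the conditional densities of $|f|^p$ and $|\phi|^{q'}$. Most pairs of pieces are controlled by $\cA(u,w)$, and the others are absorbed because $p<q$. Splitting into parts of small mass in order to exploit $p<q$ is the idea of the Christ--Kiselev lemma \cite{CK}.

For $W\ge0$ on $\R$ put $M_\tau W=\int_0^\tau W^*=\sup_{|e|\le\tau}\int_eW$. For a bounded $W\ge0$ on $\R^d$ with bounded support, let $M_tW$ be the number obtained by applying $M_{t_1}$ in $x_1$, then $M_{t_2}$ in $x_2$, and so on. Define $M_t^\#W$ with the opposite order. At each step the supremum for the current function $V$ is attained on a set $\{V>\lambda\}\cup(\{V=\lambda\}\cap(-\infty,y))$, where $\lambda$ and $y$ are Borel functions of the remaining variables. Hence $M_tW$ is the maximum of $\int_FW$ over $t$-boxes, and
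\begin{equation}\label{AM}
\cA(u,w)=\sup_t\big(M^\#_{1/t}u^q\big)^{1/q}\big(M_tw^{p'}\big)^{1/p'} .
\end{equation}

\begin{lemma}\label{oned}
Let $\rho,W\ge0$ on $\R$ with $\int\rho\le1$, and let $1<a<\infty$, $\tau>0$. Put $h=\rho^{1/a}W^{1/a'}$ and $M=(M_\tau W)^{1/a'}$. Then

a) $\|h\one_{\{\rho\ge1/\tau\}}\|_1\le M$;

b) $\|h\one_{\{1/\tau\le\rho\le2/\tau\}}\|_r\le2\tau^{-1/r'}M$ for $1<r\le a'$;

c) $\|h\one_{\{\rho\le1/\tau\}}\|_r\le\tau^{-1/r'}M$ for $a\le r\le a'$.
\end{lemma}

\begin{proof}
The set $\{\rho\ge1/\tau\}$ has measure at most $\tau$, so a) and b) follow from H\"older's inequality. In c) we may assume that $\rho\le1/\tau$ everywhere. Then $\int\rho W\le M_\tau W/\tau$, and
\[
\int h^r\le\tau^{1-r/a}\int\rho W^{r/a'}\le\tau^{1-r/a}\Big(\int\rho W\Big)^{r/a'}\le\tau^{1-r}M^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{boxes}]
We first show that $\cN_T\lesssim\cA$, omitting the weights from the notation. Since $p<q$, duality allows us to assume $q>2$. Put $r=\min(2,p')$. Then $q'<r<q$ and $1/r'>1/q$.

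Let $\|f\|_p=\|\phi\|_{q'}=1$. Define $m_0=|f|^p$ and $m_i=\int m_{i-1}dx_i$. Let $\rho_i=m_{i-1}/m_i$ where both terms are positive and finite, and $\rho_i=0$ elsewhere. Then $\rho_i$ depends only on $x_i,\dots,x_d$, and
\[
\int\rho_i\,dx_i\le1,\qquad|f|^p=\rho_1\cdots\rho_d\quad\text{a.e.}
\]
In the same way $|\phi|^{q'}=\sigma_1\cdots\sigma_d$, where $\sigma_i$ depends only on $\xi_1,\dots,\xi_i$ and $\int\sigma_i\,d\xi_i\le1$. For sets $X,Y$ write $B[X,Y]=B(wf\one_X,u\phi\one_Y)$.

\emph{Separated pieces.} Suppose that for some $t\in\R_+^d$ and $S\subset\{1,\dots,d\}$, all $x\in X$ and $\xi\in Y$ satisfy
\begin{equation}\label{sep}
\sigma_i(\xi)\le t_i\le1/\rho_i(x)\quad(i\in S),\qquad1/\rho_i(x)\le t_i\le\sigma_i(\xi)\quad(i\notin S).
\end{equation}
We claim that then
\begin{equation}\label{cell}
|B[X,Y]|\lesssim\cA .
\end{equation}
Take $r_i=r$ for $i\in S$ and $r_i=1$ otherwise. Apply parts c) and a) of Lemma \ref{oned}, with $a=q'$ and $\tau=1/t_i$, successively in $\xi_d,\dots,\xi_1$. This gives
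\[
\|u\phi\one_Y\|_{\br}^\#\le\big(M^\#_{1/t}u^q\big)^{1/q}\prod_{i\in S}t_i^{1/r'} .
\]
Let $k$ run over the integer vectors with $k_i\ge1$ for $i\in S$ and $k_i=0$ for $i\notin S$. Up to a null set, $X\cap\{f\ne0\}$ is covered by the disjoint sets
\[
X_k=\{x\in X:\ 1<2^{k_i}t_i\rho_i(x)\le2\ \text{ for } i\in S\}.
\]
Parts b) and a) of Lemma \ref{oned}, with $a=p$ and $\tau=2^{k_i}t_i$, applied in $x_1,\dots,x_d$, give
\[
\|wf\one_{X_k}\|_{\br}\le2^d\big(M_{2^kt}w^{p'}\big)^{1/p'}\prod_{i\in S}(2^{k_i}t_i)^{-1/r'} .
\]
Since $M_{2\tau}\le2M_\tau$, we have $M^\#_{1/t}u^q\le2^{|k|}M^\#_{1/(2^kt)}u^q$. By Lemma \ref{mixed} and \eqref{AM},
\[
|B[X_k,Y]|\le2^d\,2^{-|k|(1/r'-1/q)}\cA .
\]
Summation over $k$ proves \eqref{cell}.

\emph{Absorption.} Fix an integer $N\ge2$. For each $i$, cut $(0,\infty)$ at the $N$-quantiles of $1/\rho_i$ with respect to the probability measure $|f|^pdx$. We obtain a partition $\mathcal P_i$ of $(0,\infty)$ into at most $2N$ points and open intervals, and each of the open intervals $I$ satisfies
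\begin{equation}\label{quant}
\int_{\{1/\rho_i\in I\}}|f|^p\le1/N .
\end{equation}
For $I,J\in\mathcal P_1\times\dots\times\mathcal P_d$ let
\[
X_I=\{x:1/\rho_i(x)\in I_i\text{ for all }i\},\qquad Y_J=\{\xi:\sigma_i(\xi)\in J_i\text{ for all }i\}.
\]
Then $B(wf,u\phi)=\sum_{I,J}B[X_I,Y_J]$. Call an index $i$ \emph{bad} for $(I,J)$ if $I_i$ and $J_i$ are the same open interval. If $i$ is not bad, some cut point $t_i$ lies between $I_i$ and $J_i$, with equality allowed. So a pair without bad indices satisfies \eqref{sep}, and all such pairs contribute at most $C(2N)^{2d}\cA$.

By inclusion and exclusion, the sum over the remaining pairs equals $\sum_{D\ne\emptyset}(-1)^{|D|+1}\Sigma_D$, where $\Sigma_D$ is the sum over the pairs for which every $i\in D$ is bad. Summing freely over the components outside $D$, we obtain $\Sigma_D=\sum_KB[X^K,Y^K]$. Here $K=(K_i)_{i\in D}$ runs over the tuples of open intervals $K_i\in\mathcal P_i$, and
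\[
X^K=\{1/\rho_i\in K_i,\ i\in D\},\qquad Y^K=\{\sigma_i\in K_i,\ i\in D\}.
\]
Each of these two families is disjoint. By \eqref{quant} and H\"older's inequality,
\[
|\Sigma_D|\le\cN_T\sum_K\|f\one_{X^K}\|_p\|\phi\one_{Y^K}\|_{q'}\le\cN_T\Big(\sum_K\|f\one_{X^K}\|_p^q\Big)^{1/q}\le N^{1/q-1/p}\cN_T .
\]
Taking the supremum over $f$ and $\phi$, we arrive at
\[
\cN_T\le C(2N)^{2d}\cA+2^dN^{1/q-1/p}\cN_T .
\]
Since $p<q$ and $\cN_T<\infty$, a large $N=N(p,q,d)$ gives $\cN_T\lesssim\cA$.

\emph{The converse.} By \eqref{AM}, $\cA$ is invariant under triangular rearrangements, so $\sup\cN(\tilde u,\tilde w)\lesssim\cA(u,w)$. For the reverse bound, let $F$ be a $t$-box and $E$ a reversed $(1/t)$-box. With $F_i=F_i(x_{i+1},\dots,x_d)$, define
\[
\Psi_i(x)=\begin{cases}|F_i\cap(-\infty,x_i)|,&x_i\in F_i,\\ |F_i|+|[0,x_i)\setminus F_i|,&x_i\notin F_i,\ x_i\ge0,\\ -|[x_i,0)\setminus F_i|,&x_i\notin F_i,\ x_i<0.\end{cases}
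\]
This triangular map sends $F$ into $P=\prod[0,t_i]$. A similar map sends $E$ into $P'=\prod[0,1/t_i]$. Let $\tilde w$ and $\tilde u$ be the resulting weights, truncated if necessary.

Cut $P'$ into $(6d)^d$ equal rectangles similar to $P'$. If $\xi$ and $\xi^0$ lie in one of them, say $P''$, then $|x\cdot(\xi-\xi^0)|\le1/6$ on $P$. Testing \eqref{pitt} with $f=\tilde w^{p'-1}e^{2\pi ix\cdot\xi^0}\one_P$ gives $\|\tilde u\|_{L_q(P'')}\|\tilde w\|_{L_{p'}(P)}\le2\cN(\tilde u,\tilde w)$. Summing over $P''$, we conclude that $\|u\|_{L_q(E)}\|w\|_{L_{p'}(F)}\lesssim\cN(\tilde u,\tilde w)$.
\end{proof}

\section{Sharpness of the result}

\begin{theorem}\label{sharp}
Let $d\ge2$ and suppose that \eqref{range} does not hold. Then for every $C$ there are bounded weights $u,w$ with bounded support such that $\cN(u,w)>C\,\cN(u^\#,w^*)$.
\end{theorem}

By \eqref{lower}, the same is true with $\cH(u^\#,w^*)$ on the right. The examples use sections that encode phases. These phases make many contributions add up, and rearranging destroys them. In this section $e(y)=e^{-2\pi iy}$.

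\begin{lemma}\label{phase}
There is an absolute constant $c_0\in(0,1)$ with the following property. If $ts\ge1$, there are Borel functions $\alpha:[0,t)\to[0,1)$ and $\beta:[0,s)\to[0,1)$ such that
\[
\operatorname{Re}\int_0^t\!\!\int_0^sA(x)e(x\xi)A'(\xi)\,d\xi\,dx\ge c_0\sqrt{ts}
\]
whenever $|A|,|A'|\le1$, $|A-e(\alpha)|\le c_0$ and $|A'-e(\beta)|\le c_0$.
\end{lemma}

\begin{proof}
Divide $[0,t)$ into $k=\lceil2ts\rceil$ equal intervals. For $0\le\xi<s$, the integral of $e(x\xi)$ over each of them has modulus at least $2t/(\pi k)$. By Khintchine's inequality there is a function $e(\alpha)$, equal to $1$ or $-1$ on each interval and extended by zero, such that
\[
\int_0^s\big|\widehat{e(\alpha)}\big|\gtrsim\frac{st}{\sqrt k}\gtrsim\sqrt{ts}.
\]
Call the resulting constant $3c_0$, and choose $\beta$ so that $e(\beta)\widehat{e(\alpha)}\ge0$. By Plancherel's theorem, replacing $e(\alpha)$ by $A$ and $e(\beta)$ by $A'$ changes the double integral by at most $2c_0\sqrt{ts}$.
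\end{proof}

Fix an integer $Q\ge4\pi/c_0$. For $\theta\in[0,1)^k$, let $Z(\theta)$ be the set of $y\ge0$ whose $j$th digit after the point in base $Q$ is $\lfloor Q\theta_j\rfloor$ for $j=1,\dots,k$. Then
\begin{equation}\label{digits}
|Z(\theta)\cap[0,L)|=Q^{-k}L\quad(L\in\mathbb N),\qquad\operatorname{dist}(Q^{j-1}y-\theta_j,\mathbb Z)\le1/Q\quad(y\in Z(\theta)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $q\le2\le p$, and $d\ge3$ if $p=q=2$. Suppose that both weights are multiplied by the indicator of a unit cube in additional variables. Then their rearrangements are also multiplied by indicators of cubes, and both constants $\cN$ change by bounded factors: use product test functions for the lower bound and Minkowski's inequality for the upper bound. Together with duality, this leaves two cases.

\smallskip
\emph{Case 1: $d=2$ and $q\le2<p$.} Let $\gamma=1/2-1/p>0$, $n\in\mathbb N$ and $\delta=Q^{-n}$. For $1\le j\le n$ take $\alpha_j,\beta_j$ from Lemma \ref{phase} with $t=2^j$ and $s=1$. Put
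\[
F_j=[0,2^j)\times[Q^{j-1},Q^{j-1}+1/Q),\qquad E=\{\xi\in[0,1)^2:\ \xi_2\in Z(\beta_1(\xi_1),\dots,\beta_n(\xi_1))\},
\]
\[
u=\one_E,\qquad w=\sum_j2^{-j\gamma}\one_{F_j},\qquad f=\sum_j2^{-j/p}e(\alpha_j(x_1))\one_{F_j}.
\]
By \eqref{digits}, the vertical sections of $E$ have measure $\delta$, and $|e(x_2\xi_2)-e(\beta_j(\xi_1))|\le4\pi/Q\le c_0$ for $x\in F_j$ and $\xi\in E$. For each fixed $x_2$, apply Lemma \ref{phase} with $A'(\xi_1)$ equal to the mean of $e(x_2\xi_2)$ over the section of $E$. This gives $\operatorname{Re}\int_E\widehat{wf}\gtrsim n\delta$. Since $\|f\|_p\le n^{1/p}$ and $|E|=\delta$,
\[
\cN(u,w)\gtrsim n^{1/p'}\delta^{1/q}.
\]

On the other hand, $u^\#$ is the indicator of $\{|\xi_1|<1,\ |\xi_2|<\delta\}$, and
\[
W(x_1):=\|w^*(x_1,\cdot)\|_{p'}\lesssim\Big(\sum_{j\le n:\ 2^j>|x_1|}2^{-j\gamma p'}\Big)^{1/p'}\lesssim\min(1,|x_1|^{-\gamma})\one_{\{|x_1|<2^n\}} .
\]
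For any $f\in L_p$ and any $\xi_2$, Plancherel's theorem in $x_1$ and H\"older's inequality give
\[
\big\|\widehat{w^*f}(\cdot,\xi_2)\big\|_2\le\Big\|\int w^*|f|\,dx_2\Big\|_2\le\|W\|_{1/\gamma}\|f\|_p\lesssim n^\gamma\|f\|_p .
\]
As $q\le2$, it follows that $\cN(u^\#,w^*)\lesssim n^\gamma\delta^{1/q}$. The ratio of the two constants is therefore $\gtrsim n^{1/p'-\gamma}=\sqrt n$.

\smallskip
\emph{Case 2: $d=3$ and $p=q=2$.} Let $n=2^m$ and $\delta=Q^{-2n}$. Let $R\ge\max(Q,n)$ be an integer, which will be taken large in terms of $n$. The index $j$ runs over $\{1,\dots,n\}$, and $I$ runs over the $2n-1$ dyadic blocks of this set, so that each $j$ lies in $m+1$ blocks. We number the blocks by $\nu(I)\in\{1,\dots,2n-1\}$, and write $I^-$ and $I^+$ for the least and the greatest element of $I$. Put
\[
t^j=\big(\delta R^{2j},\ R^{2j},\ R^{-2j-1}\big),\qquad s^I=\big(R^{-2I^+-1}/|I|,\ R^{-2I^-},\ \delta R^{2I^-}\big).
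\]

If $j\in I$, then $t_2^js_2^I\ge1$. Let $\alpha_{jI},\beta_{jI}$ be given by Lemma \ref{phase} for $t=t_2^j$ and $s=s_2^I$. Let $\theta^j(x_2)\in[0,1)^{2n}$ have the entry $\alpha_{jI}(x_2)$ in position $\nu(I)$ for each $I\ni j$. Let $\theta^I(\xi_2)\in[0,1)^{2n}$ have the entry $\beta_{jI}(\xi_2)$ in position $j$ for each $j\in I$. All other entries are zero. Define
\begin{align*}
F_j&=\{x:\ x_1\in[0,R^{2j})\cap Z(\theta^j(x_2)),\quad x_2\in[0,t_2^j),\quad x_3-Q^{j-1}\in[0,t_3^j)\},\\
E_I&=\{\xi:\ \xi_1-Q^{\nu(I)-1}\in[0,s_1^I),\quad\xi_2\in[0,s_2^I),\quad\xi_3\in[0,R^{2I^-})\cap Z(\theta^I(\xi_2))\}.
\end{align*}
By \eqref{digits}, $F_j$ is a $t^j$-box and $E_I$ is a reversed $s^I$-box, and their sections have exactly the indicated measures. The sets $F_j$ have disjoint projections onto the $x_3$-axis, and the sets $E_I$ have disjoint projections onto the $\xi_1$-axis. Our weights are
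\[
w=\sum_jw_j\one_{F_j},\quad w_j=(t_1^jt_3^j)^{-1/2},\qquad u=\sum_Iu_I\one_{E_I},\quad u_I=(|I|s_1^Is_3^I)^{-1/2}.
\]
If $j>I^+$, then $t_1^js_1^I\ge\delta R/n$. If $j<I^-$, then $t_3^js_3^I\ge\delta R$. Hence
\begin{equation}\label{far}
w_ju_I\prod_{i=1}^3\min(1,t_i^js_i^I)^{1/2}\le\Big(\frac n{\delta R}\Big)^{1/2}\qquad(j\notin I).
\end{equation}
By \eqref{block} and \eqref{far}, the pairs with $j\notin I$ contribute $o(1)$ to both estimates below. Here $o(1)$ refers to $R\to\infty$ with $n$ fixed, and is uniform over the normalized test functions.

\emph{The lower bound for $\cN(u,w)$.} Let $j\in I$, $x\in F_j$ and $\xi\in E_I$. Then $x_1(\xi_1-Q^{\nu(I)-1})$ and $(x_3-Q^{j-1})\xi_3$ lie in $[0,1/R]$. So \eqref{digits} gives
\[
|e(x_1\xi_1)-e(\alpha_{jI}(x_2))|\le c_0,\qquad|e(x_3\xi_3)-e(\beta_{jI}(\xi_2))|\le c_0 .
\]
Fix $\xi_1$ and $x_3$, average these two exponentials over $x_1$ and $\xi_3$ respectively, and apply Lemma \ref{phase}. We obtain
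\[
\operatorname{Re}\int_{E_I}\widehat{\one_{F_j}}\ge c_0\,t_1^jt_3^js_1^Is_3^I\,(t_2^js_2^I)^{1/2}.
\]
Take $f=\sum_j|F_j|^{-1/2}\one_{F_j}$ and $\phi=\sum_I|I|^{1/2}|E_I|^{-1/2}\one_{E_I}$, so that $\|f\|_2\|\phi\|_2=n\sqrt{m+1}$. Each of the $n(m+1)$ pairs with $j\in I$ contributes at least $c_0$ to $\operatorname{Re}\int u\phi\,\widehat{wf}$. Thus
\begin{equation}\label{big}
\cN(u,w)\ge c_0\sqrt{m+1}-o(1).
\end{equation}

\emph{The upper bound for $\cN(u^\#,w^*)$.} The first two rearrangements act on each $F_j$ and each $E_I$ separately, and turn them into rectangles. The last one adds up lengths of projections. Any two of the numbers $t_3^j$ differ by a factor of at least $2$, so any sum of them is at most twice its largest term. The same is true of the numbers $s_1^I$. Consequently
\[
w^*\le\max_jw_j\one_{P_j},\qquad u^\#\le\max_Iu_I\one_{P_I'},
\]
where $P_j=\prod_i(-2t_i^j,2t_i^j)$ and $P_I'=\prod_i(-2s_i^I,2s_i^I)$.

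Let $\|f\|_2=1$. Write $w^*f=\sum_jw_jf_j$, where $f_j$ vanishes outside $P_j$ and $\sum\|f_j\|_2^2\le1$. Put $G_j(x_2)=\|f_j(\cdot,x_2,\cdot)\|_2$. Then $w_j\iint|f_j|\,dx_1dx_3\le4G_j(x_2)$. For any $G\in L_2(\R)$,
\[
\int_{|\xi|<2s}|\widehat G(\xi)|^2d\xi\lesssim\int|G(x)|^2\min(1,s|x|)^{1/2}dx ,
\]
by Plancherel's theorem for the part of $G$ on $\{|x|>1/s\}$ and the Cauchy--Schwarz inequality for the rest. We apply this in the second variable, with $\xi_1$ and $\xi_3$ fixed, and get
\begin{align*}
\|u^\#\widehat{w^*f}\|_2^2&\le2\sum_Iu_I^2\int_{P_I'}\Big|\sum_{j\in I}w_j\widehat{f_j}\Big|^2+o(1)\\
&\lesssim\int\sum_I\frac{\min(1,s_2^I|x_2|)^{1/2}}{|I|}\Big(\sum_{j\in I}G_j(x_2)\Big)^2dx_2+o(1).
\end{align*}

Fix $x_2$ such that some $G_j(x_2)$ is nonzero, and let $k$ be the least such $j$. Then $|x_2|<2R^{2k}$, and the blocks with $I^+<k$ contribute nothing. If $I^->k$, then $s_2^I|x_2|\le2R^{-2}$, so these blocks contribute at most $\sqrt2R^{-1}(m+1)\sum_jG_j(x_2)^2$.

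The remaining blocks contain $k$. They form a chain $I_0\subset\dots\subset I_m$ with $|I_l|=2^l$. The Gram matrix of the vectors $2^{-l/2}\one_{I_l}$ is $(2^{-|l-l'|/2})$, whose norm is bounded by an absolute constant. Hence
\[
\sum_{l=0}^m2^{-l}\Big(\sum_{j\in I_l}G_j(x_2)\Big)^2\lesssim\sum_jG_j(x_2)^2 .
\]
Integrating in $x_2$, we find that $\cN(u^\#,w^*)\lesssim1$ for all sufficiently large $R$, with a constant independent of $m$. Together with \eqref{big}, this completes the proof.
\end{proof}

\end{document}
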